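\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mx}[1]{#1^{\mathfrak{m}}}
\newcommand{\ov}{\overline}
\newcommand{\ed}[1]{\xrightarrow{#1}}
\newcommand{\de}[1]{\xleftarrow{#1}}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\FF}{\mathsf{FFBR}}
\newcommand{\FG}{\mathsf{FG}}
\newcommand{\FBR}{\mathbf{FBR}}
\newcommand{\ls}{\mathrm{ls}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\st}{\mathrm{s}}
\newcommand{\pf}{\mathrm{p}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cl}{cl}

\title[Free $F$-birestriction monoids]{Free $F$-birestriction monoids: a combinatorial model and the complexity of the word problem}
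\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
Kudryavtseva and Lemut Furlani coordinatized the free $F$-birestriction monoid $\FF(X)$ by means of an auxiliary inverse monoid, proved that its word problem is decidable and showed that it has no model based on the Cayley graph of the free group. We construct a model of a different kind, in which the part of Munn trees is played by finite simply connected labeled posets. It covers the left strong, right strong, strong and perfect analogues of $\FF(X)$ as well.

We then classify the word problems of these monoids in every finite rank. Each is solvable in quadratic time. It is $\mathsf P$-complete when there is no Cayley graph model, in particular for $\FF(X)$ with one generator, and is solvable in logarithmic space otherwise. Furthermore, the greatest variety whose free objects have Cayley graph models is not finitely based, whereas the variety generated by $F$-inverse monoids is defined by one additional identity.
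\end{abstract}
\maketitle

\section{Introduction}
Birestriction monoids capture what remains of the algebra of partial bijections if one gives up inversion but keeps domains and ranges. Those in which each $\sigma$-class has a greatest element, the $F$-birestriction monoids, were studied by Kudryavtseva \cite{Kud15} and Jones \cite{J16}, and a special case occurs in the work of Fountain, Gomes and Gould \cite{FGG09}. They are the non-regular counterparts of $F$-inverse monoids. As Kinyon noticed, the latter form a variety once the map $a\mapsto\mx{a}$ to the greatest element of the $\sigma$-class is made an operation. The free objects of this variety were described by Auinger, Kudryavtseva and Szendrei \cite{AKSz21}.

Kudryavtseva and Lemut Furlani \cite{KLF} took the same view of $F$-birestriction monoids. They considered the variety $\FBR=\FBR_\varnothing$ of all of them and its left strong, right strong, strong and perfect subvarieties $\FBR_i$, $i\in\{\ls,\rs,\st,\pf\}$. Their main results say that the free object $\FF_i(X)$ is a partial action product $E(\mathcal I_i)\rtimes X^*$, where $\mathcal I_i$ is an inverse monoid given by a presentation, and that its word problem is decidable \cite[Sections 7--11]{KLF}. They also showed that $\FF_i(X)$ has a geometric model, that is, a model based on the Cayley graph of the free group, only if $i=\pf$, or $|X|=1$ and $i\neq\varnothing$. In the other cases no intrinsic description of the elements is given, and the complexity of the word problem is not discussed. In the one-sided setting the same authors have since obtained models and cubic time algorithms \cite{KLF25}. The aim of this paper is to supply the missing models in the two-sided setting and to replace decidability by matching upper and lower complexity bounds.

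We prove that the elements of $\FF_i(X)$ are precisely the birooted finite \emph{simply connected} posets labeled by words according to certain local rules (Theorem~\ref{th:model}). For $i\neq\varnothing$ these are trees subject to prefix and suffix conditions (Corollary~\ref{cor:trees}). For $i=\varnothing$ every finite simply connected poset occurs, so that the topological condition cannot be replaced by a decidable one (Proposition~\ref{prop:undec}).

The word problem for $\FF_i(X)$ turns out to be solvable in quadratic time (Theorem~\ref{th:quad}), and its complexity is as follows (Theorems~\ref{th:hard} and~\ref{th:log}).
\begin{center}
\begin{tabular}{l|cc}
 & $|X|=1$ & $|X|\geq 2$\\ \hline
$\FF(X)$ & $\mathsf P$-complete & $\mathsf P$-complete\\
$\FF_{\ls}(X)$, $\FF_{\rs}(X)$, $\FF_{\st}(X)$ & in $\mathsf L$ & $\mathsf P$-complete\\
$\FF_{\pf}(X)$ & in $\mathsf L$ & in $\mathsf L$
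\end{tabular}
\end{center}
Thus, unless $\mathsf L=\mathsf P$, logarithmic space suffices exactly when there is a geometric model. Recall that it does suffice for free inverse monoids \cite{LO07}. In the strong case we also give an almost linear algorithm, while for $\FF(X)$, $|X|\geq2$, such an algorithm would detect triangles in graphs in almost linear time. We do not determine the optimal exponent for $\FF(X)$.

Both $\mathsf P$-hardness and the absence of a geometric model persist in every finitely based variety which contains the strong $F$-birestriction monoids with geometric models (Theorems~\ref{th:hard} and~\ref{th:nogeom}). On the other hand, one identity suffices to cut $\FBR$ down to the variety generated by $F$-inverse monoids (Theorem~\ref{th:finv}).

Our graphs are in essence the Sch\"utzenberger graphs used in \cite{KLF}, and their construction is a version of the procedures of Munn \cite{M74} and Stephen \cite{S90}. The study of such graphs through $2$-complexes and coverings goes back to Steinberg \cite{St03}, see also \cite{MSz15}. The words \eqref{eq:crown} behind the lower bound generalize the word by which \cite[Theorem 11.1]{KLF} shows that $\mathcal I_i$ is not $E$-unitary.

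The paper is organized as follows. After the preliminaries of Section~\ref{sec:prelim}, Section~\ref{sec:graphs} translates identities into statements about graphs. The models are constructed in Section~\ref{sec:model}. Sections~\ref{sec:hard} to~\ref{sec:time} deal with the word problem, and Section~\ref{sec:geom} with geometric models.

\section{Preliminaries}\label{sec:prelim}
\subsection{$F$-birestriction monoids}
The axioms can be found in \cite[Sections 2 and 6]{KLF}. A birestriction monoid $S$ has unary operations $^+$ and $^*$ whose values, the \emph{projections}, form a semilattice $P(S)$. For $s,t\in S$ and $e\in P(S)$ we have
\begin{equation}\label{eq:basic}
\begin{gathered}
s^+s=s=ss^*,\quad (st)^+=(st^+)^+,\quad (st)^*=(s^*t)^*,\\
es=s(es)^*,\quad se=(se)^+s,\quad (es)^+=es^+,\quad (se)^*=s^*e.
\end{gathered}
\end{equation}
The natural order is given by $s\le t$ if $s=s^+t$. Two elements are related by $\sigma$, the least congruence identifying all projections, if and only if they have a common lower bound. An inverse monoid is a birestriction monoid with $s^+=ss^{-1}$ and $s^*=s^{-1}s$, and so is any monoid with $s^+=s^*=1$. We compose partial bijections from left to right and write $\mathcal I(V)$ for the symmetric inverse monoid on $V$.

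If each $\sigma$-class has a greatest element, $S$ is \emph{$F$-birestriction}, and $\mx{s}$ denotes the greatest element of the class of $s$. Such monoids form a finitely based variety $\FBR$ in the signature $(\cdot,{}^*,{}^+,\mx{},1)$. The subvarieties $\FBR_\ls$, $\FBR_\rs$ and $\FBR_\pf$ are defined, respectively, by
$$
\mx{x}\mx{y}=(\mx{x})^+\mx{(xy)},\qquad \mx{x}\mx{y}=\mx{(xy)}(\mx{y})^*,\qquad \mx{x}\mx{y}=\mx{(xy)},
$$
and $\FBR_\st=\FBR_\ls\cap\FBR_\rs$. Throughout, $i\in\{\varnothing,\ls,\rs,\st,\pf\}$, the set $X$ is non-empty and $\FG(X)$ is the free group on $X$.

\begin{definition} (Geometric model)
An $F$-birestriction monoid has a \emph{geometric model} if it embeds, as a birestriction monoid, into an $E$-unitary inverse monoid.
\end{definition}

Passing to the inverse submonoid generated by the image shows that this agrees with \cite[Section 5]{KLF}. The property is inherited by subalgebras and direct products.

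We will need the Munn representation. For $s\in S$ let $\theta_s$ be the map $e\mapsto(es)^*$ defined on the projections $e\le s^+$. By \eqref{eq:basic} it is a bijection onto the projections $e'\le s^*$, with inverse $e'\mapsto(se')^+$. Moreover,
\begin{equation}\label{eq:munn}
e\le (st)^+\iff e\le s^+\text{ and }(es)^*\le t^+.
\end{equation}
Indeed, the left-hand side gives $e\le s^+$ and $es=e(st^+)^+s=est^+$, and the right-hand side gives $e(st)^+=(est^+)^+=(es)^+=e$. It follows that $\theta\colon S\to\mathcal I(P(S))$ is a morphism of birestriction monoids.

\subsection{Word problems}
In statements about complexity $X$ is fixed and finite. The input of the word problem is a pair of terms over $X$ in the enriched signature, of total length $n$. Time is measured on a random access machine, and reductions are many-one and use logarithmic space. We use three known results.
\begin{itemize}
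\item[-] The word problem for $\FG(X)$ is in $\mathsf L$ \cite{LZ77}.
\item[-] Connectivity in undirected graphs is in $\mathsf L$ \cite{R08}.
\item[-] It is $\mathsf P$-complete to decide whether an atom $g$ is derivable from a set of Horn clauses $j_1\wedge\dots\wedge j_r\to k$ with $0\le r\le2$ \cite{C74,JL76}.
\end{itemize}
Deleting repeated premises and tautologies, we may assume that the atoms of each clause are distinct.

\section{$X$-graphs and their closures}\label{sec:graphs}
\subsection{$X$-graphs}
A \emph{labeled graph} is a directed graph whose edges are labeled by words from $X^+$, some of the edges labeled by letters being declared \emph{solid}. We write $p\ed{u}q$ if there is an edge from $p$ to $q$ labeled by $u$, and agree that $p\ed{1}q$ means $p=q$. A \emph{morphism} is a map of vertices which preserves the relations $\ed{u}$ and the solid edges.

A \emph{walk} may traverse edges in either direction. Its \emph{value} in $\FG(X)$ is the product of the labels, inverted for the edges traversed backwards. A \emph{potential} is a map $f$ from the vertices to $\FG(X)$ such that $p\ed{u}q$ implies $f(q)=f(p)u$.

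\begin{definition} ($X$-graphs and their types)
An \emph{$X$-graph} is a labeled graph such that
\begin{itemize}
\item[(G1)] distinct edges with the same label have distinct initial vertices and distinct terminal vertices;
\item[(G2)] $p\ed{u}q\ed{v}r$ implies $p\ed{uv}r$.
\end{itemize}
Every $X$-graph has \emph{type} $\varnothing$. It has type $\ls$, $\rs$ or $\pf$ if the corresponding rule below holds, and type $\st$ if the first two hold:
\begin{itemize}
\item[(ls)] $p\ed{u}q$ and $p\ed{uv}r$ imply $q\ed{v}r$;
\item[(rs)] $q\ed{v}r$ and $p\ed{uv}r$ imply $p\ed{u}q$;
\item[(p)] $p\ed{uv}r$ implies $p\ed{u}q\ed{v}r$ for some $q$.
\end{itemize}
\end{definition}

By (G1), rule (p) implies (ls) and (rs). Also by (G1), a morphism from a connected labeled graph to an $X$-graph is determined by the image of one vertex.

Call a labeled graph $H$ \emph{deterministic} if any two directed paths with the same label have the same start exactly when they have the same end. Then we obtain an $X$-graph $H^\sharp$, with the same vertices and solid edges, by putting $p\ed{u}q$ whenever $H$ has a directed path from $p$ to $q$ labeled by $u$.

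Call $H$ \emph{prefix} if the label of an edge is never a prefix of the label of another edge with the same initial vertex, and define \emph{suffix} graphs dually. If two directed paths from one vertex of a prefix graph have labels $u$ and $uv$, the first is an initial part of the second. Hence $H^\sharp$ has type $\ls$ if $H$ is deterministic and prefix, and dually. A graph $H$ which is both prefix and suffix is deterministic, and $H^\sharp$ has type $\st$.

In an $X$-graph $\Gamma$ with vertex set $V$ the relation $\ed{u}$ is a partial bijection, which we denote by $\ov u$. We put
$$
A(\Gamma)=\{(\xi,u)\in\mathcal I(V)\times X^*\colon \xi\subseteq\ov u\}.
$$

\begin{lemma}\label{lem:A} Let $\Gamma$ be an $X$-graph of type $i$.
\begin{enumerate}
\item $A(\Gamma)\in\FBR_i$, with $\mx{(\xi,u)}=(\ov u,u)$.
\item If $\Gamma$ has a potential $f$ which is injective on each connected component, then $A(\Gamma)$ has a geometric model.
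\item If, in addition, $p\ed{u}q$ whenever $p,q$ lie in one component and $f(q)=f(p)u$, $u\in X^+$, then $A(\Gamma)$ is a subalgebra of an $F$-inverse monoid in the enriched signature.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (G2), $A(\Gamma)$ is a birestriction submonoid of $\mathcal I(V)\times X^*$. All pairs with second component $u$ lie between $(\varnothing,u)$ and $(\ov u,u)$, so they form a $\sigma$-class. Given (G2), the rules (ls), (rs) and (p) are equivalent to $\ov u\,\ov v=\ov u^{\,+}\ov{uv}$, $\ov u\,\ov v=\ov{uv}\,\ov v^{\,*}$ and $\ov u\,\ov v=\ov{uv}$, respectively.

(2), (3) For $g\in\FG(X)$ let $\rho_g$ consist of the pairs $(p,q)$ lying in one component and satisfying $f(q)=f(p)g$. These are partial bijections, $\rho_1$ is the identity, $\rho_g^{-1}=\rho_{g^{-1}}$ and $\rho_g\rho_h\subseteq\rho_{gh}$. So the pairs $(\xi,g)$ with $\xi\subseteq\rho_g$ form an $F$-inverse, hence $E$-unitary, monoid with $\mx{(\xi,g)}=(\rho_g,g)$. It contains $A(\Gamma)$, since $\ov u\subseteq\rho_u$. In case (3) we have $\ov u=\rho_u$.
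\end{proof}

\subsection{The tree of a term}\label{subs:tree}
For a term $t$ let $\tr t\in X^*$ be its value in the monoid $X^*$, where $u^+=u^*=1$ and $\mx{u}=u$. We define a labeled tree $T(t)$ with roots $\alpha$ and $\omega$ recursively:
\begin{itemize}
\item[-] $T(1)$ is one vertex, and $T(x)$ is a solid edge $\alpha\ed{x}\omega$;
\item[-] $T(\mx{s})$ is a non-solid edge $\alpha\ed{\tr s}\omega$, or one vertex if $\tr s=1$;
\item[-] $T(st)$ arises by gluing the root $\omega$ of $T(s)$ to the root $\alpha$ of $T(t)$;
\item[-] $T(s^+)$ and $T(s^*)$ are $T(s)$ with both roots placed at $\alpha$ and at $\omega$, respectively.
\end{itemize}
The total length of the labels is at most the length of $t$, and $\alpha$ is joined to $\omega$ by a directed path labeled by $\tr t$.

Given an $X$-graph $\Gamma$, assign to $x\in X$ the pair $(\xi_x,x)\in A(\Gamma)$, where $\xi_x$ is the set of solid edges labeled by $x$. The value of $t$ is then a pair $(t^\Gamma,\tr t)$, and induction on $t$ gives
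\begin{equation}\label{eq:sem}
(p,q)\in t^\Gamma\iff\text{some morphism }T(t)\to\Gamma\text{ takes }\alpha\text{ to }p\text{ and }\omega\text{ to }q.
\end{equation}

We also write $\ov u$ for the term $\mx{u}$, $u\in X^*$. For a word $w$ in the symbols $x$, $\ov u$ and their formal inverses, and a term $t$, we define the following variant of the map $D$ of \cite{Kud19,KLF}, where $a$ stands for a symbol $x$ or $\ov u$:
$$
D_1(t)=t^+,\qquad D_{aw}(t)=(aD_w(t))^+,\qquad D_{a^{-1}w}(t)=(D_w(t)a)^*.
$$
In an inverse monoid $D_w(t)=wt^+w^{-1}$. The tree of $D_w(t)$ consists of a path which starts at $\alpha=\omega$ and spells $w$, with $T(t)$ attached to its end. Using products at the branching points, we see that every finite rooted labeled tree is $T(t)$, with $\alpha=\omega$ the root, for a term $t$ of linear length.

Let now $S\in\FBR$, fix a map $X\to S$ and write $[t]$ for the value of $t$ in $S$. Let $\Gamma(S)$ be the graph on $P(S)$ whose edges labeled by $u$ are the pairs in $\theta_{\mx{[u]}}$ and whose solid edges labeled by $x$ are the pairs in $\theta_{[x]}$. Since $\mx{a}\mx{b}\le\mx{(ab)}$ in $S$, this is an $X$-graph, and it has type $i$ if $S\in\FBR_i$.

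\begin{lemma}\label{lem:complete} Let $s,t$ be terms.
\begin{enumerate}
\item If $\tr s=\tr t$ and $\dom s^{\Gamma(S)}=\dom t^{\Gamma(S)}$, then $[s]=[t]$.
\item The identity $s=t$ holds in $\FBR_i$ if and only if $\tr s=\tr t$ and $\dom s^\Gamma=\dom t^\Gamma$ for all $X$-graphs $\Gamma$ of type $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $[t]\mathrel\sigma[\tr t]$ for every term $t$, and induction gives $t^{\Gamma(S)}=\theta_{[t]}$. So the assumptions of (1) yield $\mx{[s]}=\mx{[t]}$ and $[s]^+=[t]^+$, whence $[s]=[s]^+\mx{[s]}=[t]$. Part (2) follows from (1) and Lemma~\ref{lem:A}(1).
\end{proof}

\subsection{Closures}\label{subs:closure}
A \emph{diagram} is a finite connected labeled graph $H$ with a potential $f$. Every finite labeled tree is a diagram. Let $\widehat H$ arise by subdividing the edges of $H$ into edges labeled by letters, and extend $f$ to $\widehat H$. The vertices of $H$ are called \emph{real}. If $i=\pf$, all vertices of $\widehat H$ are called real.

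We build an equivalence $\sim$ on the vertices of $\widehat H$, starting from equality. It will always be contained in the kernel of $f$. Write $p\leadsto q$ if $\widehat H/{\sim}$ has a directed path, possibly empty, from the class of $p$ to that of $q$. Its label is necessarily $f(p)^{-1}f(q)$. A pair $(q,q')$ is \emph{admissible} if $q$ is real, $f(q)=f(q')$, and for some real $p$ one of the following holds:
\begin{itemize}
\item[(F)] $p\leadsto q$, $p\leadsto q'$, and either $q'$ is real or $i\in\{\ls,\st\}$;
\item[(B)] $q\leadsto p$, $q'\leadsto p$, and either $q'$ is real or $i\in\{\rs,\st\}$.
\end{itemize}
While there is an admissible pair with $q\not\sim q'$, we merge the classes of $q$ and $q'$.

Call a class \emph{real} if it contains a real vertex. Every other class is a singleton with one incoming and one outgoing edge, so it is an inner vertex of a unique \emph{segment}, by which we mean a non-empty directed path between real classes with no real class inside.

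When the process stops, let $\cl_i(H)$ be the graph on the real classes with $Q\ed{u}R$ if $\widehat H/{\sim}$ has a directed path from $Q$ to $R$ labeled by $u$. Its solid edges are the images of those of $H$.

\begin{proposition}\label{prop:closure}
The graph $\cl_i(H)$ is a diagram and an $X$-graph of type $i$. Every morphism from $H$ to an $X$-graph of type $i$ factors through the natural morphism $H\to\cl_i(H)$.
\end{proposition}

\begin{proof}
Clearly $\cl_i(H)$ is a diagram satisfying (G2). It satisfies (G1) because all admissible pairs of real vertices have been merged. Let $i\in\{\ls,\st\}$, $P\ed{u}Q$ and $P\ed{uv}R$. By (F), the class reached after $|u|$ steps on the path from $P$ to $R$ is $Q$. So $Q\ed{v}R$. Rule (rs) is dual, and for $i=\pf$ rule (p) holds since all classes are real.

Let $\varphi\colon H\to\Delta$ be a morphism, where $\Delta$ has type $i$. If $i=\pf$, we first extend it to $\widehat H$ using (p). We show that the following holds at every stage: $\varphi$ is constant on the real vertices of each class, and $\varphi(Q)\ed{u}\varphi(R)$ for each segment from $Q$ to $R$ labeled by $u$. By (G2) the latter then holds for all directed paths between real classes, which is what we need.

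The claim is true at the start. By symmetry, it suffices to consider a merge due to (F). Let $P,Q,Q'$ be the classes of $p,q,q'$. If $Q'$ is real, then $\varphi(Q)=\varphi(Q')$ by (G1), and the claim is preserved. Otherwise $\Delta$ satisfies (ls), and $Q'$ divides a segment from some $R$ to some $R'$ into parts with labels $b$ and $c$. The path from $P$ to $Q'$ passes through $R$, so its label is $ab$ for some $a\in X^*$. Thus
$$
\varphi(P)\ed{a}\varphi(R),\qquad \varphi(P)\ed{ab}\varphi(Q),\qquad \varphi(P)\ed{abc}\varphi(R').
$$
Applying (ls) twice, we get $\varphi(R)\ed{b}\varphi(Q)\ed{c}\varphi(R')$. This is the claim for the two new segments.
\end{proof}

We put $\Gamma_i(t)=\cl_i(T(t))$ and take the images of $\alpha$ and $\omega$ as its roots.

\begin{corollary}\label{cor:equal}
For terms $s,t$ the following statements are equivalent:
\begin{enumerate}
\item $s=t$ in $\FF_i(X)$;
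\item $\tr s=\tr t$, and there are morphisms $T(t)\to\Gamma_i(s)$ and $T(s)\to\Gamma_i(t)$ preserving $\alpha$;
\item $\Gamma_i(s)$ and $\Gamma_i(t)$ are isomorphic as birooted graphs.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:sem} and Proposition~\ref{prop:closure}, a vertex $p$ of a graph $\Gamma$ of type $i$ lies in $\dom t^\Gamma$ if and only if some morphism $\Gamma_i(t)\to\Gamma$ takes $\alpha$ to $p$. Hence (1) and (2) are equivalent by Lemma~\ref{lem:complete}. The morphisms in (2) induce morphisms between $\Gamma_i(s)$ and $\Gamma_i(t)$, which are mutually inverse since they preserve $\alpha$. Finally, $\omega$ and $\tr t$ determine each other in $\Gamma_i(t)$.
\end{proof}

\section{The structure of $\FF(X)$ and of its analogues}\label{sec:model}
For an $X$-graph $\Gamma$ let $K(\Gamma)$ be the $2$-complex obtained by attaching a triangle along every triple of edges $p\ed{u}q$, $q\ed{v}r$, $p\ed{uv}r$. We call $\Gamma$ \emph{simply connected} if $K(\Gamma)$ is connected and has trivial fundamental group. The boundary of a triangle has value $1$, so a simply connected $X$-graph has a potential. In an $X$-graph with a potential, putting $p\le q$ if $p\ed{u}q$ for some $u\in X^*$ defines a partial order, and $K(\Gamma)$ is the $2$-skeleton of its order complex.

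Let $\mathcal M_i(X)$ be the set of isomorphism classes of triples $(\Gamma,\alpha,\omega)$, where $\Gamma$ is a finite simply connected $X$-graph of type $i$ and $\alpha\le\omega$ are its vertices.

\begin{theorem}\label{th:model}
The map $t\mapsto\Gamma_i(t)$ induces a bijection $\FF_i(X)\to\mathcal M_i(X)$. It is an isomorphism for the following operations:
\begin{itemize}
\item[-] the product of $(\Gamma,\alpha,\omega)$ and $(\Gamma',\alpha',\omega')$ is obtained by gluing $\omega$ to $\alpha'$ and applying $\cl_i$, the roots being $\alpha$ and $\omega'$;
\item[-] $(\Gamma,\alpha,\omega)^+=(\Gamma,\alpha,\alpha)$ and $(\Gamma,\alpha,\omega)^*=(\Gamma,\omega,\omega)$;
\item[-] $\mx{(\Gamma,\alpha,\omega)}=\Gamma_i(\ov u)$, where $\alpha\ed{u}\omega$, and $1$ is the one-vertex graph.
\end{itemize}
\end{theorem}

\begin{proof}
We first show that $\Gamma=\Gamma_i(t)$ is simply connected. Let $\widetilde\Gamma$ be the $1$-skeleton of the universal cover of $K(\Gamma)$, with labels and solid edges lifted from $\Gamma$. It satisfies (G1) because the projection $\pi\colon\widetilde\Gamma\to\Gamma$ is a covering. The premise of (G2), or of a rule defining type $i$, with $u,v\ne1$ consists of one edge or two adjacent edges. Their images lie on a triangle of $K(\Gamma)$, and the lift of this triangle provides the conclusion. So $\widetilde\Gamma$ is an $X$-graph of type $i$.

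Since $T(t)$ is a tree, the morphism $T(t)\to\Gamma$ lifts to $\widetilde\Gamma$. By Proposition~\ref{prop:closure} the lift factors through a morphism $\Gamma\to\widetilde\Gamma$. Its composite with $\pi$ fixes $\alpha$, so it is the identity. Hence closed walks of $\Gamma$ lift to closed walks of $\widetilde\Gamma$, and $\Gamma$ is simply connected. By Corollary~\ref{cor:equal} our map is well defined and injective.

Let now $(\Gamma,\alpha,\omega)\in\mathcal M_i(X)$ and $\alpha\ed{u}\omega$. For every vertex $p$ choose a walk $\gamma_p$ from $\alpha$ to $p$, with $\gamma_\alpha$ empty. For each edge $\varepsilon$ from $p$ to $q$, the walks $\gamma_p\varepsilon$ and $\gamma_q$ are homotopic. So they are linked by a finite sequence of walks in which each step inserts or deletes a backtrack, or exchanges the two short sides of a triangle with the long one. Fix such a sequence for every edge, and let $W$ be the finite set consisting of the walks $\gamma_p$ and of all the walks in these sequences. Let $T$ be the tree which has, for each walk in $W$, a separate path from the root with the same labels, directions and solid edges. Choose a term $t_0$ with $T(t_0)=T$ and put $t=t_0\ov u$. There is a root preserving morphism $T(t)\to\Gamma$, and thus one from $\Gamma_i(t)$ to $\Gamma$.

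Conversely, every walk in $W$ can be read in $\Gamma_i(t)$ from $\alpha$. By (G1) and (G2), the readings of two walks in $W$ which differ by one step end at the same vertex. Let $\psi(p)$ be the end of the reading of $\gamma_p$. For an edge $\varepsilon$ from $p$ to $q$, the reading of $\gamma_p\varepsilon$ ends at $\psi(q)$. So $\psi\colon\Gamma\to\Gamma_i(t)$ is a morphism. Both morphisms preserve $\alpha$, and therefore they are mutually inverse. This proves surjectivity.

Finally, the closure of the graph glued from $\Gamma_i(s)$ and $\Gamma_i(t)$ is connected and has the universal property of $\cl_i(T(st))$, so it is isomorphic to $\Gamma_i(st)$. The formulas for the other operations follow from the definition of $T(t)$.
\end{proof}

By the \emph{Hasse diagram} of an $X$-graph with a potential we mean the labeled subgraph formed by the covering pairs. It contains all solid edges.

\begin{corollary}\label{cor:trees}
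For $i\neq\varnothing$, the map $H\mapsto H^\sharp$ and the passage to the Hasse diagram are mutually inverse bijections between the finite simply connected $X$-graphs of type $i$ and the finite labeled trees which are
\begin{enumerate}
\item deterministic and prefix, if $i=\ls$;
\item deterministic and suffix, if $i=\rs$;
\item prefix and suffix, if $i=\st$;
\item prefix, suffix and labeled by letters, if $i=\pf$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\Gamma$ be a finite connected $X$-graph with a potential, and $H$ its Hasse diagram. Then $H$ is deterministic and $\Gamma=H^\sharp$. Suppose that (ls) holds. Two vertices above $p$ whose labels from $p$ are prefix-comparable are comparable. So $H$ is prefix, and every interval of $\Gamma$ is a chain.

Thus each edge of $\Gamma$ has a unique directed path in $H$ with the same ends, and is homotopic to it. Replacing edges by these paths makes the boundaries of triangles trivial. Hence $K(\Gamma)$ and $H$ have the same fundamental group, and $\Gamma$ is simply connected if and only if $H$ is a tree. The case of (rs) is dual, and (p) forces the labels of $H$ to be letters.

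Conversely, if $H$ is one of the listed trees, then $H^\sharp$ has type $i$ and its Hasse diagram is $H$. It is simply connected by the above.
\end{proof}

There is no description of this sort for $i=\varnothing$.

\begin{proposition}\label{prop:undec}
Every finite poset with simply connected order complex underlies an element of $\mathcal M_\varnothing(\{x\})$. It is undecidable whether a finite $\{x\}$-graph is isomorphic to $\Gamma_\varnothing(t)$ for some term $t$.
\end{proposition}

\begin{proof}
Given a finite poset, number its elements along a linear extension and join $m$ to $m'$ by an edge labeled by $x^{m'-m}$ whenever $m$ is below $m'$. This is an $\{x\}$-graph with the given order, which proves the first claim. From a finite group presentation one can compute a finite connected simplicial complex with that fundamental group, and the order complex of its face poset is its barycentric subdivision. Since triviality of finitely presented groups is undecidable \cite{R58}, the second claim follows from Theorem~\ref{th:model}.
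\end{proof}

\section{The word problem for $\FF(X)$ is $\mathsf P$-complete}\label{sec:hard}
\subsection{The upper bound}

\begin{theorem}\label{th:quad}
The word problem for $\FF_i(X)$ is solvable in time $O(n^2)$.
\end{theorem}

\begin{proof}
We implement Subsection~\ref{subs:closure} for $H=T(s)$. The graph $\widehat H$ has $O(n)$ vertices and edges. We first name the values of $f$ by integers. A merge is recorded by adding two opposite unlabeled arcs between $q$ and $q'$ and by updating a table of classes, which takes time $O(n)$. There are $O(n)$ merges, hence $O(n)$ arcs.

For each real $p$ we keep the set $\{q\colon p\leadsto q\}$. It only grows, and we update it by resuming a graph search whenever a new arc leaves it. This costs $O(n)$ in total for each $p$. The set is divided into buckets according to the value of $f$. As soon as a bucket has a real member, the first such member is paired with every present or future member $q'$ allowed by (F), and these pairs are queued for merging. We do the same for (B). Altogether $O(n^2)$ pairs are queued, and each is checked against the table in constant time. When the queue is empty, all admissible pairs have been merged.

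It remains to test condition (2) of Corollary~\ref{cor:equal}. We map $T(t)$ to $\Gamma_i(s)$ edge by edge, starting at $\alpha$. An edge labeled by $u$ is followed in $\widehat H/{\sim}$ in time $O(n|u|)$, so this takes time $O(n^2)$. Then we exchange $s$ and $t$.
\end{proof}

\subsection{The lower bound}\label{subs:lower}
Let $\ell\ge2$ and let $a_j,b_j\in X^+$, where $j$ is taken modulo $\ell$. Put
\begin{equation}\label{eq:crown}
w=\prod_{j=1}^{\ell}\ov{a_jb_j}\;\ov{a_{j+1}b_j}^{\,-1},\qquad
e=\Bigl(\ov{a_1}\,\prod_{j=2}^{\ell}\ov{a_j}^{\,*}\,\prod_{j=1}^{\ell}\ov{b_j}^{\,+}\Bigr)^+.
\end{equation}
The tree $T(e)$, which we call a \emph{cone}, has edges $p_j\ed{a_j}c$ and $c\ed{b_j}q_j$, $1\le j\le\ell$, and its root is $p_1$. The word $w$ acts on every $X$-graph as a partial bijection.

\begin{lemma}\label{lem:cone}
In any $X$-graph $\Gamma$, the word $w$ fixes every vertex of $\dom e^\Gamma$.
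\end{lemma}

\begin{proof}
By (G2), the image of a cone satisfies $p_j\ed{a_jb_j}q_j\de{a_{j+1}b_j}p_{j+1}$ for all $j$, where $p_{\ell+1}=p_1$.
\end{proof}

We now fix a variety $\mathbf V\subseteq\FBR$ and assume one of the following:
\begin{itemize}
\item[(a)] $X$ has two distinct letters $x,y$, and $\mathbf V$ is finitely based and contains all strong $F$-birestriction monoids which have a geometric model;
\item[(b)] $X=\{x\}$ and $\mathbf V=\FBR$.
\end{itemize}
Note that (a) holds for $\FBR$, $\FBR_\ls$, $\FBR_\rs$ and $\FBR_\st$ if $|X|\ge2$.

In case (a) we fix a finite basis of $\mathbf V$, and $\ell\geq2$ such that the tree of each term in the basis has fewer than $2\ell$ edges. For an integer $k\ge1$ we let $w_k$ and $e_k$ be given by \eqref{eq:crown} with
$$
a_1=x^ky,\qquad a_j=yx^j\ \ (2\le j\le\ell),\qquad b_j=x^jy\ \ (1\le j\le \ell).
$$
In case (b) we take $\ell=2$, $a_1=x^{3k}$, $a_2=b_1=x$ and $b_2=x^2$.

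Given a set of Horn clauses over the atoms $1,\dots,N$, let $h$ be the product of the terms $D_{w_{j_1}\cdots w_{j_r}}(e_k)$ over all its clauses $j_1\wedge\dots\wedge j_r\to k$. By \eqref{eq:sem},
\begin{equation}\label{eq:h}
p\in\dom h^\Gamma\iff pw_{j_1}\cdots w_{j_r}\text{ is defined and lies in }\dom e_k^\Gamma\text{ for every clause.}
\end{equation}
We aim to show that $\mathbf V$ satisfies $h=he_g$ if and only if the atom $g$ is derivable.

Let $U$ be the set of non-derivable atoms and $\Omega=\{o\}\cup\{o_k\colon k\in U\}$. We construct a labeled graph $H$ without solid edges by attaching to $\Omega$ the following pieces for each atom $k$, using the words $a_j,b_j$ which belong to $k$.
\begin{itemize}
\item[-] If $k\in U$, we attach a \emph{ring}, that is, a cycle with the edges
$$p_j\ed{a_jb_j}q_j\de{a_{j+1}b_j}p_{j+1}\qquad (j \text{ modulo } 2\ell),$$
where $p_1=o$ and $p_{\ell+1}=o_k$.
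\item[-] To each vertex of $\Omega$ which is not on the ring of $k$ (to each vertex of $\Omega$, if $k\notin U$) we attach the cone $T(e_k)$ by its root.
\end{itemize}
The pieces have no common vertices outside $\Omega$, and no edge ends in $\Omega$.

\begin{lemma}\label{lem:member}
The graph $H$ is deterministic, and $A(\Delta)\in\mathbf V$, where $\Delta=H^\sharp$.
\end{lemma}

\begin{proof}
Consider case (b). The piece of $k$ contributes paths of lengths among $3k$, $3k+1$, $3k+2$ from a vertex of $\Omega$, each length at most once. Inside a piece, distinct directed paths with a common start or a common end have distinct lengths. So $H$ is deterministic, and Lemma~\ref{lem:A}(1) applies.

Consider case (a). The words $x^ky$, $k\ge1$, form a prefix code, as do the $b_j$, and for each $k$ the $a_j$ form a suffix code. Hence $H$ is prefix and suffix. It has the potential which equals $1$ on $\Omega$ and, on the pieces of $k$, is given by
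$$
f(c)=x^ky,\qquad f(q_j)=x^kyx^jy\ \ (1\le j\le\ell),\qquad f(p_j)=x^kyx^{-j}y^{-1}\ \ (2\le j\le\ell).
$$
Opposite vertices of a ring receive the same value. The displayed words are reduced and pairwise distinct.

Let $s=t$ be an identity of the basis, and assign $(\xi_z,u_z)\in A(\Delta)$ to each variable $z$. The second components of the values of $s$ and $t$ agree, because $X^*$ is strong and embeds into $\FG(X)$, so that $X^*\in\mathbf V$. Let $(p,q)$ belong to the first component of the value of $s$. As in \eqref{eq:sem}, this means that there is a map from the vertices of $T(s)$ to $\Delta$ which takes the roots to $p$ and $q$, each solid edge labeled by $z$ to a pair in $\xi_z$, and each edge labeled by $z_1\cdots z_m$ to a pair in $\ov{u_{z_1}\cdots u_{z_m}}$.

This map uses fewer than $2\ell$ edges of $\Delta$, whereas each ring has $2\ell$ pairs of opposite edges. Delete an unused pair from every ring of $H$, and let $\Delta_0$ be the $X$-graph generated by the remaining graph, which is still prefix and suffix. It has type $\st$. It differs from $\Delta$ only by the deleted edges, since no edge of a ring lies on a longer directed path.

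Each ring has fallen into two halves, and each half contains one of any two opposite vertices. So a component of $\Delta_0$ consists of one vertex of $\Omega$ together with one cone or half-ring for each atom, and $f$ is injective on it. By Lemma~\ref{lem:A}, $A(\Delta_0)$ is strong and has a geometric model. Thus it satisfies $s=t$.

Intersect each $\xi_z$ with the relation $\ov{u_z}$ of $\Delta_0$. Under the resulting assignment in $A(\Delta_0)$ the pair $(p,q)$ still belongs to the value of $s$, hence to the value of $t$. A map from $T(t)$ which witnesses this is also a witness for the original assignment. By symmetry, $s=t$ holds in $A(\Delta)$.
\end{proof}

\begin{proposition}\label{prop:horn}
The identity $h=he_g$ holds in $\mathbf V$ if and only if $g$ is derivable.
\end{proposition}

\begin{proof}
Let $\Gamma$ be any $X$-graph and $p\in\dom h^\Gamma$. By Lemma~\ref{lem:cone}, \eqref{eq:h} and induction on the length of a derivation, $p\in\dom e_k^\Gamma$ for every derivable $k$. So if $g$ is derivable, then $h=he_g$ holds even in $\FBR$, by Lemma~\ref{lem:complete}.

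Let $g\in U$. In $\Delta$, the word $w_k$ interchanges $o$ and $o_k$ if $k\in U$. It fixes every vertex of $\Omega$ which is not on the ring of $k$, and all such vertices lie in $\dom e_k^\Delta$. Consider a clause $j_1\wedge\dots\wedge j_r\to k$. If all its premises are derivable, then so is $k$, and $ow_{j_1}\cdots w_{j_r}=o\in\dom e_k^\Delta$. Otherwise let $j$ be its first premise in $U$. The atoms of the clause are distinct, so $ow_{j_1}\cdots w_{j_r}=o_j\in\dom e_k^\Delta$. Thus $o\in\dom h^\Delta$ by \eqref{eq:h}.

However, $o\notin\dom e_g^\Delta$, since no directed path from $o$ is labeled by the word $a_1$ which belongs to $g$. Hence $h\neq he_g$ in $A(\Delta)$, and $A(\Delta)\in\mathbf V$.
\end{proof}

The term $h$ is computable from the clauses in logarithmic space. Together with Theorem~\ref{th:quad}, this gives the following.

\begin{theorem}\label{th:hard}
Under either of the assumptions {\rm(a)} and {\rm(b)}, the word problem for the free $X$-generated algebra of $\mathbf V$ is $\mathsf P$-hard. In particular, the word problem is $\mathsf P$-complete for $\FF(X)$ if $|X|\ge1$, and for $\FF_\ls(X)$, $\FF_\rs(X)$ and $\FF_\st(X)$ if $|X|\ge2$.
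\end{theorem}

\section{The remaining word problems are solvable in logarithmic space}\label{sec:log}
We normalize the potential of $T(t)$ by $f(\alpha)=1$. The tree $T(t)$ can be computed in logarithmic space: take two roots for each occurrence of a subterm which is not under $\mx{}$, and identify them as the definition prescribes by means of undirected connectivity. The same is true for the path from $\alpha$ to a given vertex. Therefore the potentials of two vertices of $\widehat{T(s)}$ or $\widehat{T(t)}$ can be compared in logarithmic space.

\begin{theorem}\label{th:log}
If $i=\pf$, or if $|X|=1$ and $i\in\{\ls,\rs,\st\}$, then the word problem for $\FF_i(X)$ is in $\mathsf L$.
\end{theorem}

\begin{proof}
We describe $\Gamma_i(t)$ in a way that allows one to test Corollary~\ref{cor:equal}(3). In each case the potential will be injective on $\Gamma_i(t)$, so that we may identify vertices with their potentials. The solid edges are the images of those of $T(t)$.

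Let $i=\pf$. By Corollary~\ref{cor:trees}, the Hasse diagram of $\Gamma_\pf(t)$ is a prefix and suffix tree labeled by letters. A walk without backtracks in it spells a reduced word, so $f$ is injective. The Hasse diagram is thus the image of $\widehat{T(t)}$ in the Cayley graph of $\FG(X)$, and two such images can be compared in logarithmic space.

Let $X=\{x\}$, $i=\ls$, and regard potentials as integers. By Corollary~\ref{cor:trees}, the Hasse diagram is a tree in which each vertex has at most one outgoing edge. So there is a greatest vertex, and $f$ is injective by (G1). Moreover, the vertices above any vertex form a chain. Let $G$ be the image of $T(t)$ under $f$, an undirected graph on a set of integers. Write $m\preceq m'$ if $m$ and $m'$ are joined by a walk in $G$ which visits no integer greater than $m'$. We claim that $\preceq$ is the order of $\Gamma_\ls(t)$.

The relation $\preceq$ is a partial order. If $m\preceq m'$, $m\preceq m''$ and $m'$ does not exceed $m''$, then $m'\preceq m''$. So $\preceq$ defines an $X$-graph of type $\ls$ into which $T(t)$ maps. By Proposition~\ref{prop:closure}, $\preceq$ contains the order of $\Gamma_\ls(t)$.

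Conversely, trace a walk witnessing $m\preceq m'$ backwards from $m'$. Suppose that a vertex $r$ on it is below $m'$ in $\Gamma_\ls(t)$, and let $r'$ be the next vertex. If $r'$ is below $r$, it is below $m'$. If $r'$ is above $r$, it is comparable with $m'$, and again it is below $m'$, since it does not exceed $m'$ as an integer. This proves the claim, and $\preceq$ is decidable in logarithmic space by \cite{R08}.

The case $i=\rs$ is dual. If $i=\st$, the Hasse diagram is a directed path, so $\Gamma_\st(t)$ is the vertex set of $G$ with its usual order.
\end{proof}

\section{The word problem and linear time}\label{sec:time}
In the strong case, the folding technique for free groups \cite{T06} can be run in both directions at once. Let $\operatorname{ack}(n)$ denote the inverse Ackermann function.

\begin{proposition}
The word problem for $\FF_\st(X)$ is solvable in time $O(n\operatorname{ack}(n))$.
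\end{proposition}

\begin{proof}
Let $H=T(s)$. Consider the least triple $(\lambda,\rho,R)$, where $\lambda,\rho$ are equivalences on the vertices of $\widehat H$ and $R$ is a set containing the real vertices, such that
\begin{enumerate}
\item if $p\mathrel\lambda q$, $p\ed{x}p'$ and $q\ed{x}q'$, then $p'\mathrel\lambda q'$;
\item if $p\mathrel\rho q$, $p'\ed{x}p$ and $q'\ed{x}q$, then $p'\mathrel\rho q'$;
\item if $p\in R$, and $p\mathrel\lambda q$ or $p\mathrel\rho q$, then $q\in R$, $p\mathrel\lambda q$ and $p\mathrel\rho q$.
\end{enumerate}
We compute it using two union--find structures, storing with each $\lambda$-class one outgoing edge per letter and with each $\rho$-class one incoming edge per letter. Each of the $O(n)$ unions triggers at most $|X|$ applications of (1) or (2), and is recorded as a link between two vertices. The set $R$ spreads along the links, and each link with an end in $R$ is passed to the other structure. This takes time $O(n\operatorname{ack}(n))$ by \cite{T75}.

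Let $\sim$ be the final equivalence of Subsection~\ref{subs:closure} and $R'$ the union of its real classes. Write $q\mathrel{\lambda'}q'$ if $f(q)=f(q')$ and $p\leadsto q$, $p\leadsto q'$ for some real $p$. Define $\rho'$ dually. Let $\beta(q)$ be the class of $q$ if it is real, and otherwise the start of the segment through $q$. By (F), two paths from a real class with the same label pass through the same real classes. So $q\mathrel{\lambda'}q'$ if and only if $f(q)=f(q')$ and $\beta(q)=\beta(q')$. It follows that $\lambda'$ and, dually, $\rho'$ are equivalences, and that $(\lambda',\rho',R')$ satisfies (1)--(3).

Conversely, induction on the merges gives ${\sim}\subseteq\lambda\cap\rho$. Indeed, a pair satisfying (F) lies in $\lambda$ by (1), and then in $\rho$ by (3), and dually for (B). Hence $R'\subseteq R$, $\lambda'\subseteq\lambda$ and $\rho'\subseteq\rho$, so that the two triples coincide.

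In particular, if $p$ is real, $p\leadsto q$ and $q\mathrel\lambda q'$, then $p\leadsto q'$. Therefore the edges of $\Gamma_\st(s)$ can be followed letter by letter, forwards in $\widehat H/\lambda$ and backwards in $\widehat H/\rho$. Thus Corollary~\ref{cor:equal}(2) can be tested within the stated time.
\end{proof}

The next result is an obstacle to a similar algorithm for $\FF(X)$. The classical bound for detecting a triangle in a graph with $m$ edges is $O(m^{1.41})$ \cite{AYZ97}, and we know of no almost linear one.

\begin{proposition}
Let $|X|\ge2$. Detecting a triangle in a graph with $m$ edges reduces, in time $O(m\log m)$, to an instance of the word problem for $\FF(X)$ of length $O(m\log m)$.
\end{proposition}

\begin{proof}
Taking three copies of the vertex set, we may assume that the graph is tripartite, with parts $J,K,L$ and no isolated vertices. Below $j\in J$, $k\in K$ and $l\in L$. We first use an alphabet consisting of $x,z,a_1,a_2,b_1,b_2$, the vertices, and the edges $\varepsilon=jk$. Let $w,e$ be given by \eqref{eq:crown} with $\ell=2$. Let $H$ have the following non-solid edges:
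\begin{align*}
&o\ed{xxj}c_j\de{xj}d_j,\qquad o\ed{xxk}c_k\de{k}d_k &&\text{for all } j \text{ and } k,\\
&r_\varepsilon\ed{\varepsilon}o,\qquad r_\varepsilon\ed{\varepsilon x}d_j,\qquad r_\varepsilon\ed{\varepsilon xx}d_k&&\text{for all edges }\varepsilon=jk,\\
&d_j\ed{xl}n_{jl},\qquad d_k\ed{l}n_{kl}&&\text{for all edges } jl \text{ and } kl.
\end{align*}
In addition, attach the cone $T(e)$ to each $n_{kl}$, and a new path spelling $w\,\ov{xl}^{\,-1}\,\ov{xj}\;\ov{xxj}^{\,-1}\,\ov z$ to each $n_{jl}$.

Splitting each $r_\varepsilon$ into three leaves turns $H$ into a tree $T(t)$ with root $o$. Every morphism from $T(t)$ to an $X$-graph identifies these leaves again, because of the paths labeled by $\varepsilon xxj$ and $\varepsilon xxk$ which end at $c_j$ and $c_k$. We claim that $t=t\,\ov z^{\,+}$ in $\FBR$ if and only if there is a triangle.

If $jkl$ is a triangle, such a morphism identifies $n_{jl}$ and $n_{kl}$, which are both reached from $r_{jk}$ by $\varepsilon xxl$. By Lemma~\ref{lem:cone}, the path attached to $n_{jl}$ then returns to the image of $n_{jl}$ and continues through the images of $d_j$, $c_j$ and $o$. So the image of $o$ lies in $\dom\ov z$, and the identity holds by Lemma~\ref{lem:complete}.

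Suppose that there is no triangle. We check that $H$ is deterministic. No edge ends at a vertex $r_\varepsilon$, and the prefix condition holds at all other vertices. Two paths from $r_{jk}$ with equal labels and different first edges are labeled by $\varepsilon xxj$ or by $\varepsilon xxk$, and then they have the same end. In the other direction, a label containing $\varepsilon$ determines the start of a path. After the vertices $r_\varepsilon$ are deleted, any two edges with a common end either have suffix-incomparable labels, or have distinct labels and start at vertices without incoming edges. So $H$ is deterministic. In $H^\sharp$ we have $o\in\dom t^{H^\sharp}$ and $o\notin\dom\ov z$, so the identity fails.

Finally, replace the letters by distinct words over $X$ of a common length $O(\log m)$. This preserves the validity of the identity in the first case, and both the determinism of $H$ and the relation $o\notin\dom\ov z$ in the second.
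\end{proof}

\section{Geometric models and the identities of $F$-inverse monoids}\label{sec:geom}
\subsection{Varieties with geometric models}
The following extends \cite[Theorem 11.1]{KLF} from four varieties to all those satisfying (a).

\begin{theorem}\label{th:nogeom}
Under either of the assumptions {\rm(a)} and {\rm(b)} of Subsection~\ref{subs:lower}, the free $X$-generated algebra of $\mathbf V$ has no geometric model.
\end{theorem}

\begin{proof}
Take the single clause $1\to2$, so that $h=D_{w_1}(e_2)$. By Proposition~\ref{prop:horn}, $h\ne he_2$ in the free algebra. Suppose that this algebra embeds into an $E$-unitary inverse monoid. There $\ov u\mathrel\sigma u$ for all $u\in X^+$, so $w_1\mathrel\sigma1$, and $w_1$ is an idempotent. Then $h=w_1e_2w_1^{-1}=he_2$, a contradiction.
\end{proof}

\begin{corollary}
Let $i\in\{\varnothing,\ls,\rs,\st\}$. Among the subvarieties of $\FBR_i$ all of whose free algebras have geometric models there is a greatest one. It is not finitely based.
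\end{corollary}

\begin{proof}
Let $\mathbf G$ be generated by the members of $\FBR_i$ which have geometric models. Its free algebras embed into direct products of such members, and so have geometric models. Any other variety with this property is generated by its free algebras and hence lies in $\mathbf G$. By Theorem~\ref{th:nogeom}, $\mathbf G$ has no finite basis.
\end{proof}

\subsection{The variety generated by $F$-inverse monoids}
Inverse monoids generate the variety of birestriction monoids \cite{FGG09}. In contrast, $F$-inverse monoids do not generate $\FBR_\st$, by \cite[Theorem 11.1]{KLF}. We show that what is missing is the single identity
\begin{equation}\label{eq:R}
\Bigl(\mx{(ab)}\bigl((\mx{(cd)}z)^+\mx{(cb)}\bigr)^*\Bigr)^+\le\bigl(\mx{(ad)}z\bigr)^+
\end{equation}
in the variables $a,b,c,d,z$. Its counterpart for $X$-graphs is the following rule, where $a,b,c,d\in X^*$:
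\begin{itemize}
\item[(r)] $p\ed{ab}q\de{cb}p'\ed{cd}q'$ implies $p\ed{ad}q'$.
\end{itemize}
Taking $a=b=1$ or $c=d=1$, we see that (r) implies (ls) and (rs). The next lemma is a cancellation argument of Nielsen type.

\begin{lemma}\label{lem:rect}
If an $X$-graph satisfies {\rm(r)} and has a walk from $p$ to $q$ with value $u\in X^*$, then $p\ed{u}q$.
\end{lemma}

\begin{proof}
Take a shortest walk from $p$ to $q$ with value $u$, and suppose that it has at least two edges. By (G2), consecutive edges are traversed in opposite directions. By (ls) and (rs), the free cancellation between two consecutive labels exhausts neither of them, since otherwise the walk could be shortened.

Suppose that the cancellations with its two neighbors together exhaust the label of an inner edge. Up to reversal, the three edges then spell $(ab)(cb)^{-1}(cd)$, and (r) shortens the walk again. So every edge contributes at least one letter to the reduced form of $u$. This form then contains an inverse letter, a contradiction. Hence the walk is empty or is a single edge, necessarily traversed forwards.
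\end{proof}

Let $\Phi(t)$ be the $X$-graph whose vertices are the potentials of the vertices of $T(t)$, with $g\ed{u}gu$ whenever both $g$ and $gu$ are vertices. Its solid edges are the images of those of $T(t)$. The equivalence of (1) and (2) below can also be read off from the model of the free $F$-inverse monoid in \cite{AKSz21}.

\begin{theorem}\label{th:finv}
For terms $s,t$ the following statements are equivalent:
\begin{enumerate}
\item $s=t$ holds in all $F$-inverse monoids;
\item $\tr s=\tr t$ and $\Phi(s)=\Phi(t)$;
\item $s=t$ holds in all $F$-birestriction monoids satisfying \eqref{eq:R}.
\end{enumerate}
Thus \eqref{eq:R} defines, within $\FBR$, the variety generated by $F$-inverse monoids. The free algebras of this variety have geometric models, and those of finite rank have word problem in $\mathsf L$.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) By Lemma~\ref{lem:A}(3), $s=t$ holds in $A(\Phi(s))$. So $\tr s=\tr t$, and by \eqref{eq:sem} there is a morphism $T(t)\to\Phi(s)$ taking $\alpha$ to $1$. It must be the potential, whence $\Phi(t)\subseteq\Phi(s)$. The other inclusion is symmetric.

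(2)$\Rightarrow$(3) Let $S$ satisfy \eqref{eq:R}, and fix a map $X\to S$. We check (r) in $\Gamma(S)$, writing $\ov u$ for $\mx{[u]}$. Let $p\ed{ab}q\de{cb}p'\ed{cd}q'$. Then
$$
p'=(\ov{cd}\,q')^+,\qquad q=(p'\,\ov{cb})^*,\qquad p=(\ov{ab}\,q)^+,
$$
so \eqref{eq:R} gives $p\le(\ov{ad}\,q')^+$. By \eqref{eq:munn}, $p\ed{ad}q''$ for some $q''$ with $q''\le q'$ in $P(S)$. The same argument for $p'\ed{cb}q\de{ab}p\ed{ad}q''$ gives $q'=(p'\,\ov{cd})^*\le q''$. So $q''=q'$, as required.

By Lemma~\ref{lem:rect}, every morphism $T(s)\to\Gamma(S)$ factors through $\Phi(s)=\Phi(t)$. It therefore yields a morphism $T(t)\to\Gamma(S)$ with the same image of $\alpha$. By symmetry $\dom s^{\Gamma(S)}=\dom t^{\Gamma(S)}$, and Lemma~\ref{lem:complete}(1) applies.

(3)$\Rightarrow$(1) In an $F$-inverse monoid the element $v=\mx{(ab)}(\mx{(cb)})^{-1}\mx{(cd)}$ is $\sigma$-related to $ad$, so that $v\le\mx{(ad)}$. The left-hand side of \eqref{eq:R} equals $(vz)^+$, and hence \eqref{eq:R} holds.

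The free algebras of the variety embed into direct products of $F$-inverse monoids, which are $E$-unitary. Finally, (2) can be tested in logarithmic space by comparing potentials as in Section~\ref{sec:log}.
\end{proof}

\end{document}
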